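# Accelerated Algorithms and a Sharp Minimax Bound for the Worst-Case Expected Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the framework of Chen, Valiant and Valiant, a mean must be estimated from worst-case data values collected by a known random process. For bounded values, their algorithm and the faster one of Brown-Cohen come within a factor $\frac\pi2$ of the best *semilinear* estimator. We give an algorithm that comes within a factor $(1+\epsilon)\frac\pi2$ of the best estimator *of any kind*, with no additive error. For $n$ data values and $m\ge n$ sample-target pairs it runs in time $\widetilde O(mn^{3/2+o(1)}/\epsilon^{3/2})$. Brown-Cohen's bound for the same relative accuracy is $\widetilde O((mn^{\omega+1}+n^{11/2})/\epsilon^2)$. Our guarantee and runtime also hold for $\ell_2$-bounded values. For bounded values we further show that the supremum ratio between the optimal semilinear error and the optimal unrestricted error is exactly $\frac\pi2$. This proves a conjecture of Chen, Valiant and Valiant with the sharp constant.

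## 1 Introduction

A statistician often knows how a sample was collected but has no trustworthy model of the values in it. Chen, Valiant and Valiant [CVV20] formalized this situation. An adversary fixes values $x_1,\dots,x_n$. A sample set $A$ and a target set $B$ are then drawn from a known distribution $P$. The estimator sees $A$, $B$ and $x_A$, and must predict the mean of $x_B$. Its *worst-case expected error* is its mean squared error under $P$ for the least favorable $x$. Importance sampling, snowball sampling and selective prediction are all special cases.

Algorithms in this framework output *semilinear* estimators, which are linear in $x_A$ with weights depending on $(A,B)$. For bounded values, [CVV20] approximate the best such estimator within $\frac\pi2$ by solving one large semidefinite program (SDP). Brown-Cohen [BC21] obtains the same factor, up to additive error, by online gradient descent, and also treats $\ell_2$-bounded values. To make the additive error comparable to the optimum, that method uses about $n^2$ iterations, each solving an SDP or an eigenvector problem.

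> *Question 1: How quickly can a purely multiplicative guarantee be reached?*

Both guarantees leave open that a nonlinear estimator might do far better. The largest gap found in [CVV20] was a factor of $1.004$, and the gap was conjectured there to be bounded by a small constant.

> *Question 2: Can an efficient algorithm compete with all estimators?*

> *Question 3: Exactly how much can be lost by using a semilinear estimator?*

### 1.1 Our Results

We use the input format of [CVV20, BC21].

**Definition 1.1.** A *sample-target distribution* $P$ is a list of $m$ equally likely pairs $(A_i,B_i)$ of subsets of $[n]$, with each $B_i$ nonempty. Repeating the list if necessary, we assume $m\ge n$.

Our main theorem addresses the first two questions.

**Theorem 1.2** (Informal; see Theorem 2.1). *For either $\ell_\infty$-bounded or $\ell_2$-bounded values, a randomized algorithm finds a semilinear estimator whose error is within a factor $(1+\epsilon)\frac\pi2$ of the optimum over all estimators. It runs in time $\widetilde O(mn^{3/2+o(1)}/\epsilon^{3/2})$. For $\ell_2$-bounded values the error is also within $1+\epsilon$ of the semilinear optimum.*

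The exponent $3/2$ uses the recent bound $\omega\le 9/4$ on the matrix multiplication exponent [Ope26]. The earlier bounds of [VXXZ24] give $1.51$, and schoolbook multiplication gives $2$. The algorithm never calls an SDP solver.

Together with Theorem 1.2, the next result answers the third question.

**Theorem 1.3** (Informal; see Theorem 4.2). *For $\ell_\infty$-bounded values, there are distributions on which every semilinear estimator is worse than some nonlinear estimator by a factor $\frac\pi2-o(1)$.*

So no algorithm with semilinear output, however slow, can improve the factor $\frac\pi2$ in Theorem 1.2 for bounded values. We do not determine the sharp constant for $\ell_2$-bounded values.

### 1.2 Related Work

The closest results are [CVV20] and [BC21], which we compare with ours in Section 3. We know of no later improvement to either. Recent work on finite populations studies minimax unbiased estimation [AL26], jointly optimal designs and estimators [SDT26], and network experiments [KHS26, KA26].

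Our lower bound uses the Gaussian sign rounding behind the $\frac\pi2$ Grothendieck inequality [Nes98, AN06]. The new point is that the rounded vector is hard even for nonlinear estimators. Passing from a ball to an inscribed box follows Donoho, Liu and MacGibbon [DLM90], who compare linear and minimax risks under Gaussian noise. Our tight example combines soft thresholding [DJ94] with the argument for the $\frac2\pi$ bound on level-one Fourier weight [KKMO07].

On the algorithmic side, Nesterov [Nes07] minimizes a spectral norm to relative error $\epsilon$ using $\widetilde O(\sqrt n/\epsilon)$ exact gradients of a smoothed objective. We use his smoothing, the sketched matrix exponentials of [AK16], and the loopless form [KHR20] of Allen-Zhu's Katyusha method [All18]. Our potential argument is adapted from [KHR20]. The diagonal scaling below is Pietsch factorization (see [Tro09]). We add a change of variables that optimizes the scaling and the estimator together, and a low-rank gradient estimator whose variance is controlled by a Bregman divergence.

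### 1.3 Preliminaries

Let $D_\infty=[-1,1]^n$ and $D_2=\{x:\|x\|\le\sqrt n\}$. Put $b_i=\mathbf 1_{B_i}/|B_i|$, and let $W_i$ be the space of vectors supported on $A_i$.

**Definition 1.4.** An *estimator* is a list $f$ of functions $f_i:\mathbb R^{A_i}\to\mathbb R$. For $q\in\{2,\infty\}$ its error is
$$\mathrm{err}_q(f)=\sup_{x\in D_q}\frac1m\sum_{i=1}^m\big(f_i(x_{A_i})-\langle b_i,x\rangle\big)^2 .$$
It is *semilinear* if $f_i(x_{A_i})=\langle a_i,x\rangle$ with $a_i\in W_i$, and we then denote it by $\boldsymbol a$. We write $\mathrm{opt}_q(P)$ for the infimum of the error over semilinear estimators and $\mathrm{opt}^*_q(P)$ for the infimum over all estimators.

By convexity, averaging $f_i$ over indices carrying the same pair cannot increase the error. Hence it makes no difference that $f_i$ may depend on $i$ rather than only on $(A_i,B_i)$. Internal randomness does not help either, for the same reason.

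For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. Time is measured in real arithmetic, with radicals, elementary functions and Gaussian samples at unit cost. The notation $\widetilde O$ hides powers of $\log(m/\epsilon)$.

Let $\omega(\kappa)$ be the exponent for multiplying $n\times n^\kappa$ by $n^\kappa\times n$ matrices, so $\omega=\omega(1)$. Let $\mathcal M(k)$ bound the cost of a product with dimensions $m,n,k$ in any order. Splitting into blocks gives $\mathcal M(\lceil n^\kappa\rceil)=mn^{\omega(\kappa)-1+o(1)}$.

## 2 Accelerated Algorithms for the Worst-case Expected Error

**SDP Relaxation.** Let
$$\mathcal X_\infty=\{X\succeq0:X_{jj}=1\ \forall j\},\qquad \mathcal X_2=\{X\succeq0:\operatorname{Tr}X=n\}.$$
Following [CVV20, BC21], define
$$M(\boldsymbol a)=\frac1m\sum_i(a_i-b_i)(a_i-b_i)^\top,\qquad \mathrm{sdp}_q(\boldsymbol a)=\max_{X\in\mathcal X_q}\langle M(\boldsymbol a),X\rangle,\qquad v_q=\min_{\boldsymbol a}\mathrm{sdp}_q(\boldsymbol a).$$
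The minimum exists because $\mathrm{sdp}_q(\boldsymbol a)\ge\operatorname{Tr}M(\boldsymbol a)$. We have $\mathrm{err}_q(\boldsymbol a)\le\mathrm{sdp}_q(\boldsymbol a)$, with equality for $q=2$. In particular $v_2=\mathrm{opt}_2(P)$.

**Reduction to an Operator Norm.** Represent $\boldsymbol a$ by the matrix $L$ with rows $(a_i-b_i)/\sqrt m$, so that $M(\boldsymbol a)=L^\top L$. Let $\mathcal W$ be the space of matrices supported on $\{(i,j):j\in A_i\}$. The possible $L$ form the affine space $C+\mathcal W$, where
$$C_{ij}=-b_i(j)/\sqrt m\ \text{ for } j\notin A_i,\qquad C_{ij}=0\ \text{ for } j\in A_i .$$

If a column of $C$ vanishes, negating that column of $L$ preserves both feasibility and $\mathrm{sdp}_q$. By convexity we may set that column of $L$ to zero and discard it. We therefore assume that every column $C_j$ is nonzero. (If no column remains, $L=0$ is optimal.)

For $q=2$ the task is to minimize $\|L\|$. For $q=\infty$ it is to minimize the operator norm of $L$ after a suitable scaling of its columns. Since $\mathcal W$ is invariant under column scaling, we can take the scaled matrix as the variable. Define
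$$\psi_2(K)=0\quad\text{for }K\in C+\mathcal W,$$
$$\psi_\infty(K)=\frac12\sum_js_j^{-2}\quad\text{for }K\in C\operatorname{diag}(s)+\mathcal W,\ \ s\in(0,\infty)^n,$$
and let both functions be $+\infty$ elsewhere. They are nonnegative, closed and convex. Put
$$\Psi(K)=\|K\|+\psi_q(K),\qquad\Psi^*=\min_K\Psi(K).$$

A matrix with $\Psi(K)<\infty$ gives an estimator $\boldsymbol a(K)$: take $L=K$ for $q=2$, and $L=K\operatorname{diag}(s)^{-1}$ for $q=\infty$. Lemma A.1 shows that
$$\mathrm{sdp}_q(\boldsymbol a(K))\le\big(\Psi(K)/\Psi^*\big)^3\,v_q. \tag{1}$$
It also supplies a starting point $K_0$ with $\Psi(K_0)\le\sqrt n\,\Psi^*$.

**Smoothing.** For $0<\mu\le1$ let
$$H(K)=\frac1\mu\begin{pmatrix}0&K\\K^\top&0\end{pmatrix},\qquad h(K)=\mu\ln\operatorname{Tr}e^{H(K)},$$
and let $\Delta(K',K)=h(K')-h(K)-\langle\nabla h(K),K'-K\rangle$. By [Nes07], $h$ is convex and
$$\|K\|\le h(K)\le\|K\|+\mu\ln(m+n),\qquad\Delta(K',K)\le\frac1{2\mu}\|K'-K\|_F^2. \tag{2}$$

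For the rest of this section, $x,y,z,w$ denote $m\times n$ matrices. Computing $\nabla h$ takes full matrix products, so we do it only at an occasionally updated *anchor* $w$. At any other point $y$, Lemma B.2 uses products of width $O(k)$ to sample a matrix $G$ with
$$\|\mathbb EG-\nabla h(y)\|_F^2\le\zeta,\qquad\mathbb E\|G-\nabla h(y)\|_F^2\le\frac2{k\mu}\Delta(w,y)+\zeta. \tag{3}$$
The cost is polylogarithmic in $1/\zeta$.

**Algorithm via Variance Reduction.** We can now state the main theorem.

**Theorem 2.1.** *Fix $q\in\{2,\infty\}$ and $\kappa\in(0,\frac12]$. Given $P$ and $\epsilon\in(0,1]$, Algorithm 1 outputs a semilinear estimator $\boldsymbol a$ such that, with probability at least $9/10$,*
$$\mathrm{err}_q(\boldsymbol a)\le\mathrm{sdp}_q(\boldsymbol a)\le(1+\epsilon)v_q\le(1+\epsilon)\frac\pi2\,\mathrm{opt}_q^*(P).$$
*It performs $\widetilde O(\sqrt n/\epsilon)$ iterations and takes expected time*
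$$\widetilde O\big(mn^{\gamma+o(1)}\epsilon^{-3/2}\big),\qquad\gamma=\max\{\omega(\kappa),\,\omega-\kappa\}-\tfrac12 .$$

By [VXXZ24], $\omega(\kappa)=2$ for $\kappa\le0.32$, $\omega(0.4)<2.01$ and $\omega<2.372$. So $\kappa=0.4$ gives $\gamma<1.51$. With $\omega\le9/4$ [Ope26], the choice $\kappa=1/4$ gives $\gamma=3/2$.

---

**Algorithm 1:** Accelerated minimization of $\mathrm{sdp}_q$.

*Parameters:*
$$\delta=\frac{\epsilon}{300},\quad \mu=\frac{\delta}{\ln(m+n)},\quad \lambda=\frac\delta n,\quad \theta=\frac{\sqrt{\lambda\mu}}2,\quad \eta=\frac\theta\mu,\quad \zeta=\frac{\lambda\delta}{24},$$
$$k=\max\{2,\lceil n^\kappa\rceil\},\quad p=1/k,\quad T=\lceil3\theta^{-1}\ln(16/\delta)\rceil .$$

Set $K=K_0$ and perform $\lceil\log_2n\rceil+2$ rounds of the following.

1. Compute $U\in[\Psi(K),2\Psi(K)]$. Define $\phi(z)=\psi_q(Uz)/U+\frac\lambda2\|z\|_F^2$.
2. Set $x=z=w=K/U$ and preprocess the anchor $w$.
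3. Repeat $T$ times:
   - Set $y=\theta z+pw+(1-\theta-p)x$ and sample $G$ satisfying (3).
   - Set $z^+=\arg\min_{z'}\ \langle G,z'\rangle+\phi(z')+\eta\|z'-z\|_F^2$.
   - Set $x^+=y+\theta(z^+-z)$.
   - With probability $p$, set $w^+=x$ and preprocess it. Otherwise set $w^+=w$.
   - Replace $(x,z,w)$ by $(x^+,z^+,w^+)$.
4. Set $K=Ux$.

After the last round, return $\boldsymbol a(K)$.

---

The lemmas used in the analysis are proved in the appendices.

*Proof of Theorem 2.1.* The inequality $v_q\le\frac\pi2\mathrm{opt}_q^*(P)$ is Theorem 4.1. We prove the rest.

Consider one round, conditioned on its starting point $K$. The parameters satisfy $\theta\le p\le\frac12$ and $\lambda=4\eta\theta$. Let $F=h+\phi$, let $u$ be its minimizer, and put $\bar F=F-F(u)$. By (2) and $\|z\|_F^2\le n\|z\|^2$,
$$\frac{\Psi(Uz)}U\le F(z)\le\frac{\Psi(Uz)}U+\delta+\frac\delta2\|z\|^2 .$$
Since $\Psi^*\le\Psi(K)\le U$, it follows that
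$$0\le F(u)\le\Psi^*/U+\tfrac32\delta,\qquad F(K/U)\le1+\tfrac32\delta. \tag{4}$$

*One iteration.* Condition on $(x,z,w)$. Let $\ell\le h$ be the tangent plane of $h$ at $y$, so that $\ell(w)=h(w)-\Delta(w,y)$. We have $x^+=\theta z^++pw+(1-\theta-p)x$. Thus (2) and convexity of $\phi$ give
$$F(x^+)\le(1-\theta-p)F(x)+pF(w)-p\Delta(w,y)+\theta\Big(\ell(z^+)+\phi(z^+)+\frac\eta2\|z^+-z\|_F^2\Big). \tag{5}$$
The objective defining $z^+$ is $(2\eta+\lambda)$-strongly convex, so
$$\langle G,z^+-u\rangle+\phi(z^+)+\eta\|z^+-z\|_F^2\le\phi(u)+\eta\|z-u\|_F^2-\Big(\eta+\frac\lambda2\Big)\|z^+-u\|_F^2 .$$
Write $G=\nabla h(y)+\xi+e$, where $\xi=G-\mathbb EG$. Young's inequality gives
$$-\langle\xi+e,z^+-u\rangle\le-\langle\xi,z-u\rangle+\frac{\|\xi\|_F^2}{2\eta}+\frac\eta2\|z^+-z\|_F^2+\frac{\|e\|_F^2}\lambda+\frac\lambda4\|z^+-u\|_F^2 .$$
Add the last two inequalities and use $\ell(u)\le h(u)$. The final parenthesis in (5) is then at most
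$$F(u)+\eta\|z-u\|_F^2-\eta(1+\theta)\|z^+-u\|_F^2-\langle\xi,z-u\rangle+\frac{\|\xi\|_F^2}{2\eta}+\frac{\|e\|_F^2}\lambda .$$
By (3), $\|e\|_F^2\le\zeta$ and $\frac\theta{2\eta}\mathbb E\|\xi\|_F^2\le p\Delta(w,y)+\mu\zeta/2$. The divergence terms therefore cancel. Since $\mu/2\le\theta/\lambda$, we obtain
$$\mathbb E\Big[\bar F(x^+)+\frac\lambda4(1+\theta)\|z^+-u\|_F^2\Big]\le(1-\theta-p)\bar F(x)+p\bar F(w)+\frac\lambda4\|z-u\|_F^2+\frac{\theta\delta}{12}. \tag{6}$$

*One round.* Define the potential
$$V=\bar F(x)+\Big(1+\frac\theta{2p}\Big)\bar F(w)+\frac\lambda4(1+\theta)\|z-u\|_F^2 .$$
Combine (6) with $\mathbb E\bar F(w^+)=p\bar F(x)+(1-p)\bar F(w)$. This yields
$$\mathbb EV^+\le\Big(1-\frac\theta2\Big)\bar F(x)+\Big(1+\frac\theta{2p}-\frac\theta2\Big)\bar F(w)+\frac\lambda4\|z-u\|_F^2+\frac{\theta\delta}{12}\le\Big(1-\frac\theta3\Big)V+\frac{\theta\delta}{12},$$
where the last step uses $1+\frac\theta{2p}\le\frac32$. Initially $V\le4$, by (4) and the strong convexity bound $\frac\lambda2\|z-u\|_F^2\le\bar F(z)$. So after $t$ iterations,
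$$\mathbb EV\le4(1-\theta/3)^t+\delta/4. \tag{7}$$
At $t=T$ this is at most $\delta/2$. By (4), the output $K'$ of the round satisfies
$$\mathbb E\Psi(K')\le\Psi^*+2\delta U\le\Psi^*+4\delta\Psi(K).$$

*All rounds.* Starting from $\Psi(K_0)\le\sqrt n\,\Psi^*$, the final matrix satisfies
$$\mathbb E\Psi(K)\le\Big(\frac1{1-4\delta}+(4\delta)^{\lceil\log_2n\rceil+2}\sqrt n\Big)\Psi^*\le(1+6\delta)\Psi^* .$$
Apply Markov's inequality to $\Psi(K)-\Psi^*$. With probability at least $9/10$, $\Psi(K)\le(1+\epsilon/5)\Psi^*$. Since $(1+\epsilon/5)^3\le1+\epsilon$, inequality (1) gives the approximation guarantee.

*Runtime.* There are $\widetilde O(\sqrt n/\epsilon)$ iterations. Each computes $z^+$ in time $O(mn)$ by Lemma A.2. To find $U$, use
$$\|K\|\le\big(\operatorname{Tr}(K^\top K)^r\big)^{1/(2r)}\le n^{1/(2r)}\|K\| \tag{8}$$
with $r$ a power of two. Repeated squaring then costs $\widetilde O(\mathcal M(n))$.

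The costs in Lemma B.2 are at most linear in the operator norms of the points involved, so we bound these norms. We have $\|x\|,\|w\|\le2+V$ and
$$\theta\|z\|\le\|u\|+\theta\sqrt{4V/\lambda}\le2+\sqrt{\mu V}.$$
Hence $\|x\|,\|y\|,\|w\|$ are $O(1+V)$, which is $O(1)$ in expectation by (7).

The anchor changes independently with probability $1/k$, and $T\ge k$. The expected total time is therefore
$$\widetilde O\Big(\frac{\sqrt n}\epsilon\cdot\frac1{\sqrt\epsilon}\cdot\Big(\mathcal M(k)+\frac{\mathcal M(n)}k\Big)\Big),$$
which is the stated bound. ∎

## 3 The algorithms of Brown-Cohen and of Chen, Valiant and Valiant

For additive error $\epsilon'$, the algorithms of [BC21] use $\widetilde O(\rho^2/\epsilon'^2)$ iterations, where $\rho=n\cdot\mathrm{opt}_q(P)$. Relative error $\epsilon$ corresponds to $\epsilon'=\epsilon\cdot\mathrm{opt}_q(P)$, which gives the comparison below. The first row is the estimate made in [BC21] for solving the SDP of [CVV20].

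| Algorithm | Values | Factor | Compared with | Time, up to logarithms |
|---|---|---|---|---|
| [CVV20] | $\ell_\infty$ | $(1+\epsilon)\frac\pi2$ | semilinear | $\sqrt n\,(mn^2+m^\omega)$ |
| [BC21] | $\ell_\infty$ | $(1+\epsilon)\frac\pi2$ | semilinear | $(mn^{\omega+1}+n^{11/2})/\epsilon^2$ |
| [BC21], if $\mathrm{opt}_2\le1$ | $\ell_2$ | $1+\epsilon$ | semilinear | $mn^3/(\epsilon^3\,\mathrm{opt}_2)$ |
| Theorem 2.1 | $\ell_2$ | $1+\epsilon$ | semilinear | $mn^{3/2+o(1)}/\epsilon^{3/2}$ |
| Theorem 2.1 | both | $(1+\epsilon)\frac\pi2$ | **all** | $mn^{3/2+o(1)}/\epsilon^{3/2}$ |

Fast matrix multiplication is not needed to improve on [BC21]. With schoolbook products and $\kappa=\frac12$, our runtime is $\widetilde O(mn^2/\epsilon^{3/2})$.

The earlier bounds can still be smaller at two extremes. An interior point method is preferable when $\epsilon$ is tiny. The bounds of [BC21] can be smaller when the permitted additive error exceeds roughly $n^{3/4}\,\mathrm{opt}_q(P)$. For scale, the trivial choice $L=C$ already has error at most $n\cdot\mathrm{opt}_q(P)$.

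## 4 A sharp lower bound

We now show that the SDP value limits every estimator.

**Theorem 4.1.** *For every $P$ and $q\in\{2,\infty\}$,*
$$\frac2\pi v_q\le\mathrm{opt}^*_q(P)\le\mathrm{opt}_q(P)\le v_q .$$

*Proof.* Only the first inequality needs proof. The function $\langle M(\boldsymbol a),X\rangle$ is convex in $\boldsymbol a$ and linear in $X$, and $\mathcal X_q$ is compact and convex. By the minimax theorem there is $X\in\mathcal X_q$ with
$$v_q=\frac1m\sum_i\sigma_i^2,\qquad\sigma_i^2=\min_{a_i\in W_i}(b_i-a_i)^\top X(b_i-a_i).$$

Draw $g\sim N(0,X)$ and set $x_j=\sqrt{X_{jj}}\,\operatorname{sign}(g_j)$. Then $x\in D_q$ for either value of $q$. When $X_{jj}>0$ we have $\mathbb E[g_l\mid g_j]=X_{jl}g_j/X_{jj}$ and $\mathbb E|g_j|=\sqrt{2X_{jj}/\pi}$. Therefore
$$\mathbb E[xg^\top]=\sqrt{2/\pi}\,X,$$
where rows with $X_{jj}=0$ vanish on both sides.

Fix an estimator $f$ and an index $i$. Let $a_i$ attain $\sigma_i^2$, and put $R=\langle b_i-a_i,g\rangle$, so that $\mathbb ER^2=\sigma_i^2$. Optimality of $a_i$ says that $R$ is uncorrelated with $g_{A_i}$. These variables are jointly Gaussian, so $R$ is independent of $g_{A_i}$, and hence of $x_{A_i}$.

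As $R$ has mean zero, it is orthogonal to both $f_i(x_{A_i})$ and $\langle a_i,x\rangle$. Thus
$$\mathbb E\big[R\,(\langle b_i,x\rangle-f_i(x_{A_i}))\big]=\mathbb E\big[R\,\langle b_i-a_i,x\rangle\big]=\sqrt{2/\pi}\,\sigma_i^2 .$$
By Cauchy–Schwarz, $\mathbb E(\langle b_i,x\rangle-f_i(x_{A_i}))^2\ge\frac2\pi\sigma_i^2$. Averaging over $i$ gives $\mathrm{err}_q(f)\ge\frac2\pi v_q$. ∎

In particular, vanishing error is achievable if and only if $v_q$ vanishes.

The theorem also strengthens the lower bound of $\alpha/4$ in [BC21]. That bound assumes that some set $S$ separates $A_i$ from $B_i$ for an $\alpha$-fraction of the pairs. The matrix $\mathbf 1_S\mathbf 1_S^\top+\mathbf 1_{\bar S}\mathbf 1_{\bar S}^\top\in\mathcal X_\infty$ then shows $v_\infty\ge\alpha$, and so $\mathrm{opt}_\infty^*(P)\ge2\alpha/\pi$.

The constant in Theorem 4.1 cannot be improved for bounded values. In the example below, the sample is large enough to locate the large Fourier coefficients of the data, but a semilinear estimator cannot exploit this.

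**Theorem 4.2.** *For every integer $t\ge2$ there is a sample-target distribution $P_t$ with*
$$\mathrm{opt}_\infty(P_t)\ge\frac1t\Big(1-\frac1t\Big),\qquad\mathrm{opt}^*_\infty(P_t)\le\frac1t\Big(\frac2\pi+O\Big(\frac1t\Big)\Big).$$
*Consequently, the supremum of $\mathrm{opt}_\infty(P)/\mathrm{opt}^*_\infty(P)$ over distributions with nonzero error is $\frac\pi2$.*

*Proof.* Let $d=t^4$ and $s=t^3$. The population is $\{\pm1\}^d$, and the data is a function $x:\{\pm1\}^d\to[-1,1]$. Draw the following independently:

- uniform points $y^1,\dots,y^s,z\in\{\pm1\}^d$;
- a set $J\subseteq[d]$ containing each coordinate independently with probability $1/t$.

Set $A=\{y^1,\dots,y^s\}$ and $B=\{y:y_J=z_J\}$. All probabilities are rational, so this is a uniform distribution over a finite list whose index determines the draws.

*Semilinear estimators.* Consider the $d$ data functions $x^{(l)}(y)=y_l$. Their target means form the vector $\beta$ with $\beta_l=z_l\mathbf 1[l\in J]$. The corresponding semilinear estimates form a vector $\sum_{y\in A}a(y)\,y$. Whatever the weights, this vector lies in $\operatorname{span}A$.

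Now $\beta$ is independent of $A$, and $\mathbb E\beta\beta^\top=I/t$. So the expected squared distance from $\beta$ to $\operatorname{span}A$ is at least $(d-s)/t$. Averaging over $l$ proves the first bound.

*A nonlinear estimator.* Write $x(y)=\sum_{S\subseteq[d]}\hat x(S)\prod_{l\in S}y_l$. The target mean is
$$\sum_S\hat x(S)\chi_S,\qquad\chi_S=\prod_{l\in S}\beta_l .$$
The variables $\chi_S$ are orthogonal, with $\mathbb E\chi_S^2=t^{-|S|}$. From the sample compute
$$e_0=\frac1s\sum_rx(y^r),\qquad e_l=\frac1s\sum_rx(y^r)y^r_l,\qquad c_l=\operatorname{sign}(e_l)\max\{|e_l|-1/t,\,0\},$$
and output $e_0+\sum_lc_l\beta_l$. Put $u_l=\hat x(\{l\})-c_l$. By orthogonality and Parseval's identity, the expected squared error is
$$\mathbb E(e_0-\hat x(\emptyset))^2+\frac{\mathbb E\|u\|^2}t+\sum_{|S|\ge2}\frac{\hat x(S)^2}{t^{|S|}}\ \le\ \frac1{t^3}+\frac{\mathbb E\|u\|^2}t+\frac1{t^2}. \tag{9}$$

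By Hoeffding's inequality, $|e_l-\hat x(\{l\})|\le1/t$ for all $l\in[d]$, except with probability $2de^{-t/2}$. On this event each $u_l$ lies between $0$ and $\hat x(\{l\})$, and $|u_l|\le2/t$.

We use the following form of the Berry–Esseen theorem [OD14, Section 5.2]. There is an absolute constant $C_0$ such that, for every $u\in\mathbb R^d$ and uniform $y\in\{\pm1\}^d$,
$$\mathbb E_y|\langle u,y\rangle|\le\sqrt{2/\pi}\,\|u\|+C_0\|u\|_\infty .$$
On the event above, it gives
$$\|u\|^2\le\sum_lu_l\hat x(\{l\})=\mathbb E_y[x(y)\langle u,y\rangle]\le\sqrt{\frac2\pi}\,\|u\|+\frac{2C_0}t\le\frac1\pi+\frac{\|u\|^2}2+\frac{2C_0}t .$$
Hence $\|u\|^2\le\frac2\pi+\frac{4C_0}t$. Off the event, $\|u\|^2\le4d$. It follows that, uniformly in $x$,
$$\mathbb E\|u\|^2\le\frac2\pi+\frac{4C_0}t+8t^8e^{-t/2}.$$
Substituting into (9) proves the second bound. Letting $t\to\infty$ and using Theorem 4.1 determines the supremum. ∎

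## References

- [AK16] S. Arora and S. Kale. A combinatorial, primal-dual approach to semidefinite programs. *J. ACM*, 2016.
- [AL26] P. M. Aronow and P. Lopatto. Minimax unbiased estimation for finite populations with bounded outcomes. arXiv:2605.20572.
- [All18] Z. Allen-Zhu. Katyusha: The first direct acceleration of stochastic gradient methods. *JMLR*, 2018.
- [AN06] N. Alon and A. Naor. Approximating the cut-norm via Grothendieck's inequality. *SIAM J. Comput.*, 2006.
- [BC21] J. Brown-Cohen. Faster algorithms and constant lower bounds for the worst-case expected error. *NeurIPS*, 2021. arXiv:2112.13832.
- [CVV20] J. Y. Chen, G. Valiant and P. Valiant. Worst-case analysis for randomly collected data. *NeurIPS*, 2020. arXiv:1911.03605.
- [DJ94] D. Donoho and I. Johnstone. Ideal spatial adaptation by wavelet shrinkage. *Biometrika*, 1994.
- [DLM90] D. Donoho, R. Liu and B. MacGibbon. Minimax risk over hyperrectangles, and implications. *Ann. Statist.*, 1990.
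- [KA26] V. Karwa and E. M. Airoldi. Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.
- [KHR20] D. Kovalev, S. Horváth and P. Richtárik. Don't jump through hoops and remove those loops: SVRG and Katyusha are better without the outer loop. *ALT*, 2020.
- [KHS26] V. Kandiros, C. Harshaw and F. Sävje. A design-based minimax theory for network experiments. arXiv:2608.04909.
- [KKMO07] S. Khot, G. Kindler, E. Mossel and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM J. Comput.*, 2007.
- [KW92] J. Kuczyński and H. Woźniakowski. Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start. *SIAM J. Matrix Anal. Appl.*, 1992.
- [Nes98] Y. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. *Optim. Methods Softw.*, 1998.
- [Nes07] Y. Nesterov. Smoothing technique and its applications in semidefinite optimization. *Math. Program.*, 2007.
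- [OD14] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- [Ope26] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.
- [SDT26] T. Sudijono, E. Dobriban and E. Tchetgen Tchetgen. Sharp minimax theory for randomized experiments. arXiv:2608.13822.
- [SV14] S. Sachdeva and N. Vishnoi. Faster algorithms via approximation theory. *Found. Trends Theor. Comput. Sci.*, 2014.
- [Tro09] J. Tropp. Column subset selection, matrix factorization, and eigenvalue optimization. *SODA*, 2009.
- [VXXZ24] V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou. New bounds for matrix multiplication: from alpha to omega. *SODA*, 2024.

## A Missing proofs for the reduction

We first verify that minimizing $\Psi$ solves the SDP.

**Lemma A.1.** *Inequality (1) holds whenever $\Psi(K)<\infty$. A matrix $K_0$ with $\Psi(K_0)\le\sqrt n\,\Psi^*$ can be found in time $O(mn)$.*

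*Proof.* For $q=2$ we have $\mathrm{sdp}_2(\boldsymbol a(K))=n\Psi(K)^2$, which implies (1). Every feasible $L$ satisfies $\|C\|\le\|C\|_F\le\|L\|_F\le\sqrt n\|L\|$, so we may take $K_0=C$.

Now let $q=\infty$. The matrix $L=K\operatorname{diag}(s)^{-1}$ lies in $C+\mathcal W$ and satisfies $L^\top L\preceq\|K\|^2\operatorname{diag}(s)^{-2}$. By the AM–GM inequality,
$$\mathrm{sdp}_\infty(\boldsymbol a(K))\le2\|K\|^2\psi_\infty(K)\le\big(\tfrac23\Psi(K)\big)^3. \tag{10}$$

Conversely, suppose that $L\in C+\mathcal W$ and $L^\top L\preceq\operatorname{diag}(d)$. Each $d_j$ is at least $\|C_j\|^2>0$. Put $v=\sum_jd_j$, $s_j=v^{1/3}/\sqrt{d_j}$ and $K=L\operatorname{diag}(s)$. Then $\|K\|\le v^{1/3}$ and $\psi_\infty(K)=\frac12v^{1/3}$, so
$$\Psi(K)\le\tfrac32v^{1/3}. \tag{11}$$

SDP duality, with both programs strictly feasible, gives
$$\mathrm{sdp}_\infty(\boldsymbol a)=\min\Big\{\sum_jd_j:\ M(\boldsymbol a)\preceq\operatorname{diag}(d)\Big\}.$$
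So (11) applies with $v=v_\infty$. Together with (10), this shows that $\Psi^*=\frac32v_\infty^{1/3}$ and proves (1).

For $K_0$, apply (11) with $L=C$ and $d_j=n\|C_j\|^2$, which is valid by Cauchy–Schwarz. Here $v=n\|C\|_F^2\le nv_\infty$, so $\Psi(K_0)\le n^{1/3}\Psi^*$. ∎

After rescaling and completing the square, the problem defining $z^+$ has the following form.

**Lemma A.2.** *Given a matrix $Z$ and $t>0$, the minimizer of $t\psi_q(K)+\frac12\|K-Z\|_F^2$ can be computed in time $O(mn)$.*

*Proof.* The entries with $j\in A_i$ are unconstrained and equal those of $Z$. For $q=2$ the other entries are those of $C$. For $q=\infty$ the remaining problem separates over columns, and $s_j$ minimizes the strictly convex function
$$\tfrac t2s^{-2}+\tfrac12\|C_j\|^2s^2-\langle C_j,Z_j\rangle s\qquad(s>0).$$
Thus $s_j$ is the unique positive root of the quartic $\|C_j\|^2s^4-\langle C_j,Z_j\rangle s^3=t$, which can be solved by radicals. ∎

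## B Analysis of the gradient estimator

For a symmetric matrix $X$ of order $m+n$, let $[X]$ be twice its upper right $m\times n$ block, so that $\|[X]\|_F\le\sqrt2\|X\|_F$. Define
$$Y_K=e^{H(K)/2}\big/\|e^{H(K)/2}\|_F .$$
Then $\nabla h(K)=[Y_K^2]$. The first lemma is the standard comparison of relative entropy with Hellinger distance.

**Lemma B.1.** $\mu\|Y_y-Y_w\|_F^2\le\Delta(w,y)$.

*Proof.* Let $(p_i,u_i)$ and $(p'_j,u'_j)$ be orthonormal eigensystems of $Y_y^2$ and $Y_w^2$. The matrix $c_{ij}=\langle u_i,u'_j\rangle^2$ is doubly stochastic. Expanding the definition of $\Delta$ and using $\ln t\ge2-2t^{-1/2}$,
$$\frac{\Delta(w,y)}\mu=\operatorname{Tr}Y_y^2(\ln Y_y^2-\ln Y_w^2)=\sum_{i,j}c_{ij}\,p_i\ln\frac{p_i}{p'_j}\ge2-2\sum_{i,j}c_{ij}\sqrt{p_ip'_j}.$$
The right side equals $2-2\operatorname{Tr}Y_yY_w=\|Y_y-Y_w\|_F^2$. ∎

We will multiply $Y_y$ and $Y_w$ by the same random vectors, so that Lemma B.1 controls the variance. The main difficulty is that the normalizing constant of $Y_y$ is unknown and must be estimated with negligible bias.

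**Lemma B.2.** *Let $\mu,\zeta\in(0,1]$. An anchor $w$ can be preprocessed in time $\widetilde O((1+\|w\|)\mu^{-1/2}\mathcal M(n))$. Afterwards, for any $y$, a matrix $G$ satisfying (3) can be sampled in time $\widetilde O((1+\|y\|+\|w\|)\mu^{-1/2}\mathcal M(k))$. Here $\widetilde O$ hides powers of $\log(m/(\mu\zeta))$.*

*Proof.* Let $\tau$ be a sufficiently small absolute constant times $\sqrt\zeta$.

*Step 1: Polynomial approximation.* For $K\in\{w,y\}$ and $H=H(K)$, we first find $\Lambda$ with $\|H\|\le\Lambda\le\|H\|+2$.

For $w$, use (8) with repeated squaring. For $y$, use the Lanczos method on $y^\top y$. In $O(\varepsilon^{-1/2}\log(n/\tau))$ steps it returns a value that never exceeds $\|y\|^2$ and is at least $(1-\varepsilon)\|y\|^2$ with probability $1-\tau^4/3$ [KW92]. Run it with $\varepsilon=\frac12$ to get an estimate $\Lambda_0$ of $\|H\|$, and again with $\varepsilon=1/(2+2\Lambda_0)$. Add $1$ to the second estimate of $\|H\|$. Even if a run fails, $\Lambda\le\|H\|+2$, so the time bounds below still hold.

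By [SV14, Theorem 4.1], $e^{-t}$ can be approximated within $\tau'$ on $[0,\Lambda]$ by a polynomial of degree
$$O\Big(\sqrt{\max\{\Lambda,\log(1/\tau')\}\,\log(1/\tau')}\Big).$$
Chebyshev interpolation finds such a polynomial, up to logarithmic factors, in time nearly linear in the degree. Take $\tau'=\tau/(6\sqrt{m+n})$, and let $R_K$ be this polynomial evaluated at $(\Lambda I-H)/2$. The matrix $R_K$ is kept implicit.

The spectrum of $H$ is symmetric about zero, so $\|e^{(H-\Lambda I)/2}\|_F\ge1/e$. Also $\|R_K-e^{(H-\Lambda I)/2}\|_F\le\tau/6$. Hence
$$\big\|R_K/\|R_K\|_F-Y_K\big\|_F\le\tau .$$
Multiplying $R_K$ by $O(k)$ vectors costs $\widetilde O(\sqrt{1+\Lambda}\,\mathcal M(k))$.

Write $Z=\|R_y\|_F^2$, $Y=R_y/\sqrt Z$, $\tilde Y=R_w/\|R_w\|_F$ and $\sigma=\|Y-\tilde Y\|_F$. If the Lanczos runs succeed, then using Lemma B.1,
$$\|[Y^2]-\nabla h(y)\|_F\le3\tau,\qquad\sigma^2\le2\Delta(w,y)/\mu+8\tau^2. \tag{12}$$

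Preprocessing computes $\|R_w\|_F$ and $[\tilde Y^2]$ exactly. To do so, write $R_w^2=\varphi_0(H^2)+H\varphi_1(H^2)$ for polynomials $\varphi_0,\varphi_1$, and put $S=w^\top w/\mu^2$. Then
$$\operatorname{Tr}R_w^2=2\operatorname{Tr}\varphi_0(S)+(m-n)\varphi_0(0),\qquad[R_w^2]=2w\varphi_1(S)/\mu .$$
Both can be computed within the stated time.

*Step 2: Sketching.* Let $k'=1200k$. Let $\Gamma$ be an $(m+n)\times k'$ matrix of independent uniform entries $\pm1/\sqrt{k'}$, and define
$$N=\|Y\Gamma\|_F^2,\qquad Q=Y\Gamma\Gamma^\top Y-\tilde Y\Gamma\Gamma^\top\tilde Y .$$
For a uniform sign vector $g$ and any matrix $A$, we have $\mathbb E\|Ag\|^2=\|A\|_F^2$ and $\mathbb E\|Ag\|^4\le3\|A\|_F^4$. So $\mathbb EN=1$ and $\operatorname{Var}N\le2/k'$.

The matrix $Ygg^\top Y-\tilde Ygg^\top\tilde Y$ is the symmetric part of $(Y-\tilde Y)gg^\top(Y+\tilde Y)$. Its Frobenius norm and the absolute value of its trace are therefore at most $\|(Y-\tilde Y)g\|\,\|(Y+\tilde Y)g\|$. By Cauchy–Schwarz, this product has second moment at most $12\sigma^2$. Averaging over the $k'$ columns gives $\mathbb EQ=Y^2-\tilde Y^2$, $\mathbb E\operatorname{Tr}Q=0$, and
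$$\mathbb E\|Q-\mathbb EQ\|_F^2\le\beta^2,\qquad\mathbb E(\operatorname{Tr}Q)^2\le\beta^2,\qquad\text{where }\beta^2=12\sigma^2/k'. \tag{13}$$

*Step 3: Estimating $1/Z$.* Let $c$ be the reciprocal of the median of $O(\log(1/\tau))$ independent copies of $\|R_y\Gamma\|_F^2=ZN$, with $c=0$ if the median is zero. Chebyshev's inequality gives $\Pr[|N-1|>\frac15]\le\frac1{24}$. So $|cZ-1|\le\frac14$ with probability at least $1-\tau^4/3$.

Call the choices made so far *good* if this holds and both Lanczos runs succeeded. Until Step 5, condition on any good choices.

Starting from $r_0=0$, and with a fresh sketch $\Gamma_j$ each time, compute
$$r_{j+1}=r_j-c\big(r_j\|R_y\Gamma_j\|_F^2-\|\tilde Y\Gamma_j\|_F^2\big).$$
The relative error $\nu_j=r_jZ-1$ satisfies
$$\nu_{j+1}=(1-cZN_j)\,\nu_j-cZ\operatorname{Tr}Q_j,\qquad\nu_0=-1 .$$
Here $(N_j,Q_j)$ is independent of $\nu_j$, and $\mathbb E(1-cZN_j)^2\le\frac1{16}+\frac{25}{16}\cdot\frac2{k'}\le\frac14$. By (13) and Minkowski's inequality,
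$$|\mathbb E\nu_{j+1}|\le\tfrac14|\mathbb E\nu_j|,\qquad(\mathbb E\nu_{j+1}^2)^{1/2}\le\tfrac12(\mathbb E\nu_j^2)^{1/2}+\tfrac54\beta .$$
After $\lceil\log_2(1/\tau)\rceil$ steps we have a number $r$ whose error $\nu=rZ-1$ satisfies
$$|\mathbb E\nu|\le\tau,\qquad(\mathbb E\nu^2)^{1/2}\le\tau+\tfrac52\beta. \tag{14}$$

*Step 4: The estimate.* With one more fresh sketch, compute
$$G_0=[\tilde Y^2]+\big[rR_y\Gamma\Gamma^\top R_y-\tilde Y\Gamma\Gamma^\top\tilde Y\big]=[Y^2]+[Q-\mathbb EQ]+\nu\,[Y\Gamma\Gamma^\top Y].$$
The last bracket is independent of $\nu$. It has mean $[Y^2]$, and its squared Frobenius norm has mean at most $2\,\mathbb EN^2\le4$. By (12)–(14), $\|\mathbb EG_0-\nabla h(y)\|_F\le5\tau$ and
$$\mathbb E\|G_0-\nabla h(y)\|_F^2\le(7\beta+5\tau)^2\le\frac{\sigma^2}k+50\tau^2\le\frac{2\Delta(w,y)}{k\mu}+58\tau^2 .$$

*Step 5: Removing the conditioning.* Let $G$ be the projection of $G_0$ onto the Frobenius ball of radius $1/\tau$. This ball contains $\nabla h(y)$, whose norm is at most $\sqrt2$, so projecting does not increase the error.

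For good choices, $\mathbb E\|G_0\|_F^2=O(1)$ because $\sigma\le2$. Since $\|G-G_0\|_F\le\tau\|G_0\|_F^2$, projecting moves the mean by $O(\tau)$.

Bad choices have probability at most $\tau^4$, and $\|G-\nabla h(y)\|_F\le2/\tau$ always holds. They therefore contribute at most $2\tau^3$ to the bias and $4\tau^2$ to the mean squared error. This proves (3).

Apart from the Lanczos runs, sampling $G$ multiplies $R_y$ and $R_w$ by $O(\log(1/\tau))$ sketches and forms two products with dimensions $m,k',n$. This gives the stated time. ∎
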